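\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{An elliptic Garnier system of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we give a closed formula for an $n\times n$ symmetric system of elliptic difference equations in terms of the kernels at its singular points, and we determine exactly which kernels can occur. The discrete isomonodromic deformations form a lattice of explicit birational maps, which for $n=2$ are translations of the elliptic Garnier system of Ormerod and Rains. For generic parameters we find the exact degrees of these maps and prove that their tau functions are irreducible polynomials. This is done on the whole lattice when $n=2$, and on a sublattice of corank one when $n\geq 3$.
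\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elliptic Painlev\'e equation is the most general equation in Sakai's classification \cite{Sakai}. Ormerod and Rains \cite{OR} extended it to a system in $2m$ dependent variables by deforming the linear problem
\begin{equation}\label{linear}
Y(qz)=A(z)Y(z),\qquad Y(\eta/z)=Y(z),\qquad A(z)=B(\eta/qz)^{-1}B(z),
\end{equation}
where $B(z)$ is a $2\times2$ matrix of theta functions of degree $m+3$. Their construction rests on a formula \cite[Theorem 3.1]{OR} that recovers $B(z)$ from its kernels at $2m+3$ zeros of its determinant.

Other elliptic systems of rank two were found by Yamada \cite{Yamada} and by Nijhoff and Delice \cite{ND}. In higher rank, Rains has developed a general theory in which symmetric elliptic difference equations are sheaves on noncommutative surfaces and isomonodromic deformations are twists by line bundles \cite{R1,R2,R3}. It provides symplectic moduli spaces, birational maps from some of them to Hilbert schemes, and a Riemann--Hilbert correspondence. For noncommutative planes, Okounkov and Rains \cite{OkR} describe the dynamics as addition on a moving Jacobian. As far as we know, a formula like that of \cite{OR} has not been given beyond rank two.

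A basic invariant of a birational system is the sequence of degrees of its iterates \cite{BV}. For discrete Painlev\'e equations, degrees and tau functions are governed by the Picard lattice of a rational surface \cite{T1,KMNOY}. Spaces of initial conditions have also been built by explicit blowups for some four-dimensional systems \cite{CT,T2}. Algebraic entropy is mentioned in \cite{R2} as well, and we claim no priority for a quadratic upper bound. We are not aware of earlier exact degrees or irreducibility results for the elliptic Garnier system with $m>1$.

In this paper $B(z)$ is an $n\times n$ matrix of theta functions of degree $m+3$, with $n\geq2$ and $m\geq1$. Its determinant has $N=n(m+3)$ zeros $u_1,\dots,u_N$. Theorem \ref{main} expresses $B(z)$ through its kernels $x_1,\dots,x_M\in\PP^{n-1}$ at $M=N-n-1$ of them. It also shows that the kernels which cannot occur form an irreducible hypersurface, and describes this hypersurface. Theorem \ref{action} gives birational maps $T^\lambda$ of $(\PP^{n-1})^M$, with explicit Lax pairs, that shift $u_i$ to $q^{-\lambda_i}u_i$. Here $\lambda\in\ZZ^N$, and $|\lambda|=\sum_i\lambda_i$ is divisible by $n$.

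We then study all of these maps at once, for generic parameters. Put
\begin{equation}\label{D}
D_k(a)=a_k+(n-1)\sum_{i>M}a_i+n\sum_{i=1}^N\binom{a_i}{2},\qquad a\in\ZZ^N,\quad 1\leq k\leq M.
\end{equation}
Suppose that $n=2$ or $|\lambda|=0$. After all cancellation, the $i$th component of $T^\lambda$ has degree exactly $D_k(\lambda+e_i)$ in $x_k$ (Theorem \ref{degree}). For $\lambda\neq0$ the tau function $\tau_\lambda$ is an irreducible polynomial of degree $D_k(\lambda)$ in $x_k$ (Theorem \ref{irreducible}). For the remaining $\lambda$ we obtain upper and lower bounds only (Corollary \ref{growth}).

Several of our tools come from earlier work. The view of $B$ as a map of bundles pulled back from $\PP^1$ is due to Rains \cite{R1}, and gauge transformations built from rank one projectors appear in \cite{Borodin}. From Arinkin and Borodin \cite{AB}, who treat rational difference equations, we take the description of deformations as modifications of bundles, the definition of the tau function as a determinant of cohomology, and the comparison of kernel lines at successive steps. To get exact degrees we must also control what happens along every divisor. This is the purpose of Lemmas \ref{boundarystep} and \ref{jump}.

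In \S\ref{background} we fix notation and recall some facts about vector bundles. In \S\ref{linearproblem} we solve the linear problem, and in \S\ref{deformations} we construct its deformations. Degrees and tau functions are treated in \S\ref{tau}. In \S\ref{ranktwo} we return to the system of \cite{OR}.

\section{Background}\label{background}

Fix $p,q,\eta\in\CC^*$ with $|p|<1$ and $q\notin p^\ZZ$, and let $E=\CC^*/p^\ZZ$. The function $\theta(z)=\prod_{k\geq0}(1-p^kz)(1-p^{k+1}/z)$ satisfies $\theta(pz)=\theta(1/z)=-z^{-1}\theta(z)$. For $k\geq1$, let $\Theta_k(t)$ be the space of holomorphic functions on $\CC^*$ with $f(pz)=t(-z)^{-k}f(z)$. It is the $k$-dimensional space of sections of a line bundle on $E$. A nonzero element has $k$ zeros in $E$, whose product is $t$ modulo $p^\ZZ$. In a suitable basis $f_1,\dots,f_k$ we have Frobenius' formula
\begin{equation}\label{frobenius}
\det\big(f_i(z_j)\big)=\theta\Big(\frac{z_1\cdots z_k}{t}\Big)\prod_{i<j}z_j\,\theta\Big(\frac{z_i}{z_j}\Big),
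\end{equation}
since the right side is a nonzero alternating element of $\Theta_k(t)^{\otimes k}$.

A vector bundle on a projective curve is a sum of indecomposable bundles, unique up to order and isomorphism \cite{A1}. We refer to this as the Krull--Schmidt theorem. We also need the following.

\begin{thm}[\cite{A2}, see also \cite{Tu}]\label{atiyah}
An indecomposable bundle on $E$ is semistable. If its degree is positive then $H^1$ vanishes, and if its degree is zero then it contains a line bundle of degree zero. If its rank and degree are coprime, then it is stable and is determined by its rank and determinant.
\end{thm}

In particular, suppose that the degree of a bundle on $E$ is its rank plus one, and that each indecomposable summand has degree greater than its rank. Then there is only one summand, so the bundle is stable.

For a bundle $V=\bigoplus_{b=1}^n\cO(\alpha_b)$ on $\PP^1$, put
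\[
\varepsilon(V)=\sum_{b,c}\max(\alpha_b-\alpha_c-1,0)=\dim\operatorname{Aut}V-n^2 .
\]
We call $V$ \emph{balanced} if $\varepsilon(V)=0$. We have $\varepsilon(V)=1$ only for
\begin{equation}\label{jumptype}
V\cong\cO(s+1)\oplus\cO(s)^{\oplus(n-2)}\oplus\cO(s-1),
\end{equation}
and then $n$ divides $\deg V$.

Let $\pi_r,\pi_l:E\to\PP^1$ be the quotients by $z\mapsto\eta/z$ and $z\mapsto\eta/qz$. The functions
\[
r_u(z)=\theta(z/u)\,\theta(\eta/uz),\qquad l_u(z)=\theta(z/u)\,\theta(\eta/quz)
\]
are invariant under the first and the second involution respectively. They are pullbacks of sections of $\cO(1)$. If $R(\eta/z)=R(z)$ and $S(\eta/qz)=S(z)$, then the matrix $\tilde A$ attached by \eqref{linear} to $\tilde B=SBR^{-1}$ satisfies
\begin{equation}\label{compat}
\tilde A(z)R(z)=R(qz)A(z).
\end{equation}
This is the compatibility of \eqref{linear} with $\tilde Y=RY$, so it is a discrete isomonodromic deformation in the sense of \cite{OR}.

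Throughout, ``general'' means ``in a dense Zariski open subset''.

\section{The associated linear problem}\label{linearproblem}

Fix $n\geq2$ and $m\geq1$, and put
\[
d=m+3,\qquad N=nd,\qquad M=n(d-1)-1,\qquad \kappa=(n-1)(d-1)-1 .
\]
Let $u_1,\dots,u_N\in\CC^*$ be distinct in $E$, let $L^n=u_1\cdots u_N$, and let $\cL$ be the line bundle with sections $\Theta_d(L)$. Write $v_j=u_{M+1+j}$ for $0\leq j\leq n$. Let $\ell_1,\dots,\ell_n$ be the coordinate row vectors and $\ell_0=-\ell_1-\dots-\ell_n$. A point $x\in P=(\PP^{n-1})^M$ is represented by column vectors $x_k=(x_{k,b})_{b=1}^n$. We seek $n\times n$ matrices $B$ with entries in $\Theta_d(L)$ such that:
\begin{itemize}
\item[$(A_1)$] $\det B$ is not identically zero and vanishes at $u_1,\dots,u_N$;
\item[$(A_2)$] $B(u_k)x_k=0$ for $1\leq k\leq M$;
\item[$(A_3)$] $\ell_jB(v_j)=0$ for $0\leq j\leq n$.
\end{itemize}

Let $\Gamma$ be the set of maps $\gamma:\{0,\dots,M\}\to\{1,\dots,n\}$ that take each value $d-1$ times. Let $\operatorname{inv}\gamma$ be the number of pairs $k<k'$ with $\gamma(k)>\gamma(k')$. With the convention $u_0=z$, define a row vector $g(z,w)$ by
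\begin{equation}\label{g}
g_b(z,w)=\sum_{\substack{\gamma\in\Gamma\\ \gamma(0)=b}}(-1)^{\operatorname{inv}\gamma}\prod_{k=1}^Mx_{k,\gamma(k)}\prod_{c=1}^n\theta\Big(\frac wL\prod_{\gamma(k)=c}u_k\Big)\prod_{\substack{k<k'\\ \gamma(k)=\gamma(k')}}u_{k'}\,\theta\Big(\frac{u_k}{u_{k'}}\Big),
\end{equation}
and put
\begin{equation}\label{rows}
B_{x,j}(z)=\frac{v_j\,\theta(z/v_j)}{\prod_{j'\neq j}\theta(v_j/v_{j'})}\,g(z,v_j),\qquad 0\leq j\leq n,
\end{equation}
where $j'$ runs from $0$ to $n$. Let $B_x$ be the matrix with rows $B_{x,1},\dots,B_{x,n}$.

\begin{thm}\label{main}
The matrix $B_x$ has entries in $\Theta_d(L)$, satisfies $(A_2)$ and $(A_3)$, and has determinant
\[
\det B_x(z)=\Delta(x)\prod_{i=1}^N\theta(z/u_i),
\]
where $\Delta$ is a nonzero irreducible polynomial of degree $n$ in each $x_k$. A matrix satisfying $(A_1)$--$(A_3)$ exists if and only if $\Delta(x)\neq0$, and it is then a scalar multiple of $B_x$. The hypersurface $Z_\infty=\{\Delta=0\}\subset P$ is the closure of the set of points $(\phi(u_1),\dots,\phi(u_M))$, where $\phi:E\to\PP^{n-1}$ is a map of degree $\kappa$.
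\end{thm}

\begin{proof}
Let $G_x\subset\cL^{\oplus n}$ be the sheaf of rows $f$ with $f(u_k)x_k=0$ for $1\leq k\leq M$. It has rank $n$ and degree $n+1$. The sections of $G_x(-w)$ are the solutions $f\in\Theta_{d-1}(L/w)^{n}$ of these $M$ equations in $M+1$ unknowns.

Take a basis $f_i$ of $\Theta_{d-1}(L/w)$ as in \eqref{frobenius} and an extra vector $x_0$. Form the square matrix with entries $x_{k,b}f_i(u_k)$, whose rows are indexed by $0\leq k\leq M$ and whose columns are indexed by $(b,i)$. Laplace expansion along the $n$ blocks of columns shows that its determinant is $g(z,w)x_0$. Thus $g(\cdot,w)$ is the solution given by Cramer's rule, and
\begin{equation}\label{cramer}
g(\cdot,w)\neq0\iff h^0(G_x(-w))=1\iff H^1(G_x(-w))=0 .
\end{equation}
It follows that $B_x$ has entries in $\Theta_d(L)$ and satisfies $(A_2)$. The same determinant shows that $B_{Cx}=B_xC^{-1}$ for $C\in\SL_n$.

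By \eqref{g}, the entries of $w\,\theta(z/w)g(z,w)=-z\,\theta(w/z)g(z,w)$ lie in $\Theta_{n+1}(v_0\cdots v_n)$ as functions of $w$. Dividing by $\prod_j\theta(w/v_j)$ and summing residues gives $\sum_{j=0}^nB_{x,j}=0$. So $\ell_jB_x=B_{x,j}$ for all $j$, which proves $(A_3)$. Now $\det B_x\in\Theta_N(L^n)$ vanishes at every $u_i$. It therefore has the stated form, with $\Delta$ an $\SL_n$-invariant that is homogeneous of degree $n$ in each $x_k$.

Suppose that $B$ satisfies $(A_1)$--$(A_3)$. Then $B^{-1}$ has simple poles, and each residue is a right kernel vector times a left kernel vector. If $f$ is a section of $G_x$ vanishing at $v_j$, the elliptic row vector $fB^{-1}$ can have poles only at the $v_{j'}$ with $j'\neq j$, with residues proportional to $\ell_{j'}$. These $n$ rows are independent and the residues sum to zero, so $fB^{-1}$ is constant. Evaluating $f$ at $v_j$ shows that it is a multiple of $\ell_jB$. By \eqref{cramer}, $B_{x,j}=c_j\ell_jB$ with $c_j\neq0$. Since the $B_{x,j}$ sum to zero, the $c_j$ are equal. Hence $B$ is a multiple of $B_x$, and $\Delta(x)\neq0$.

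We next claim that $\Delta(x)\neq0$ whenever $H^1(G_x(-w))=0$ for all $w$. In that case Riemann--Roch and Theorem \ref{atiyah} show that each indecomposable summand of $G_x$ has degree greater than its rank, so $G_x$ is stable. The rows $B_{x,j}$ give nonzero maps $\cO(v_j)\to G_x$. Suppose that $\cO(v_1)\oplus\dots\oplus\cO(v_j)\to G_x$ is injective, with $j<n$. By stability a subsheaf of rank $j$ has degree at most $j$, so the image is a subbundle. It receives no nonzero map from $\cO(v_{j+1})$, so the map remains injective after adding this summand. The claim follows by induction.

If $\Delta(x)=0$, Serre duality therefore gives a nonzero section of $G_x^*(w)$ for some $w$. Multiplying it by $\prod_{k\leq M}\theta(z/u_k)$ gives a nonzero column $\phi$ of theta functions of degree $M-d+1=\kappa$ with $\phi(u_k)\in\CC x_k$ for all $k$. Suppose that $\phi$ vanishes at exactly $\rho$ of these points. It then defines a map $E\to\PP^{n-1}$ of degree $c\leq\kappa-\rho$, and this map determines all but $\rho$ of the $x_k$.

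There are no maps of degree one, and those of degree $c\geq2$ form an irreducible family of dimension $nc$. So the points $x$ in question form a set of dimension at most $nc+(n-1)\rho$ if $c>0$, and at most $(n-1)(\rho+1)$ if $c=0$. Since $\kappa>n-1$, both bounds are less than $n\kappa=\dim P-1$ unless $c=\kappa$ and $\rho=0$, when the bound is $n\kappa$. Hence $\Delta$ is not identically zero. Its zero set is nonempty and of pure codimension one, so it is irreducible and is as described.

Finally, write $\Delta=\Delta_0^c$ with $\Delta_0$ irreducible, so that $c$ divides $n$. The polynomial $\Delta_0$ is $\SL_n$-invariant, so its total degree $Mn/c$ is divisible by $n$. Thus $c$ divides $M$. As $M\equiv-1\pmod n$, we get $c=1$.
\end{proof}

We shall need the form of $B_x$ on $Z_\infty$. Call a matrix $B$ with entries in $\Theta_d(L)$ a \emph{boundary matrix} if it has rank $n-1$ at every point and its left kernel is spanned by a row $\psi$ whose entries are a basis of some $\Theta_n(t)$. Its adjugate is then $\adj B=\phi\psi$, where $\phi$ is a nowhere vanishing column spanning the right kernel. Let $\cB(L)$ be the variety of boundary matrices.

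\begin{lem}\label{boundary}
\begin{enumerate}
\item The variety $\cB(L)$ is irreducible, of dimension independent of $L$.
\item Fix $z_1,z_2,z_3\in E$ with $z_2\notin\{z_1,z_3\}$. A general $B\in\cB(L)$ has $\psi(z_1)B(z_2)\phi(z_3)\neq0$.
\item The map $B\mapsto x=(\phi(u_k))_{k\leq M}$ sends $\cB(L)$ dominantly to $Z_\infty$. For general $B$, any $n$ of the rows $\psi(v_j)$ are independent, and $B_x=CB$ for some $C\in\GL_n(\CC)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a line bundle $\cA$ of degree $n$, let $\mathcal K$ be the kernel of $H^0(\cA)\otimes\cO\to\cA$. Then $\mathcal K^*$ is globally generated, and it has no trivial summand because $H^0(\mathcal K)=0$. Each of its indecomposable summands thus has $\deg=h^0>\operatorname{rank}$, so $\mathcal K^*$ is stable. Hence $\cF=\mathcal K\otimes\cL$ is stable of rank $n-1$ and degree $\kappa$. By Theorem \ref{atiyah}, every stable bundle of this rank and degree arises in this way. The slope of $\cF$ is at least $2$, with equality only if $n=2$. So $\cF$ is globally generated, and $n$ general sections generate it.

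A boundary matrix is given by $\cA$, a basis $\psi$ of $H^0(\cA)$, and $n$ sections generating $\cF$. These data form an irreducible family, and rescaling $z$ identifies the varieties for different $L$. This proves (1).

For general $\cA$, the row $\psi(z_1)$ does not annihilate the fibre $\cF_{z_2}$, and $H^1(\cF(-z_2-z_3))=0$. So $\cF$ has a section that vanishes at $z_3$ and whose value at $z_2$ is not annihilated by $\psi(z_1)$. Take it as the first column, and let the other columns span $\cF_{z_3}$. The resulting matrix has rank $n-1$ at $z_3$, and its kernel there satisfies the inequality in (2). These conditions are open, which proves (2).

Stability is open, so for a general map $\phi$ of degree $\kappa$ the quotient of $\cO^{\oplus n}$ by the corresponding line subbundle is one of the bundles $\cF$. This gives the dominance in (3). For general $B$ the degree one bundle $\mathcal N=\cA^{-1}(v_0+\dots+v_n)$ is not any $\cO(v_j)$. This says that any $n$ of the $\psi(v_j)$ are independent, so after left multiplication $B$ satisfies $(A_2)$ and $(A_3)$. Multiplication by $\phi$ gives an exact sequence
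\[
0\to\cF^*\otimes\cL\to G_x\to\mathcal N\to0 ,
\]
whose first term is stable of slope $n/(n-1)$. Thus $H^1(G_x(-v_j))=0$, and \eqref{cramer} gives $B_{x,j}=c_j\ell_jB$ with $c_j\neq0$. No nonzero constant row annihilates $B$, so the $c_j$ are equal as before.
\end{proof}

\section{The discrete isomonodromic deformations}\label{deformations}

From now on the parameters are \emph{generic}. By this we mean that every multiplicative relation among $\eta,L,u_1,\dots,u_N$ modulo $p^\ZZ q^\ZZ$ is a power of $L^n=u_1\cdots u_N$. The $2N$ orbits $q^\ZZ u_i$ and $q^\ZZ\eta/u_i$ are then disjoint in $E$, and we fix a point $z_*$ outside them. Moreover, for any integers $\alpha,\beta$ and any divisor $D$ supported on $\bigcup_iq^\ZZ u_i$,
\begin{equation}\label{generic}
\cL^{\otimes c}\otimes\pi_r^*\cO(\alpha)\otimes\pi_l^*\cO(\beta)\not\cong\cO(D)\qquad\text{if }0<c<n .
\end{equation}
Let $\Lambda=\{\lambda\in\ZZ^N:n\text{ divides }|\lambda|\}$. It is generated by the vectors $e_I=\sum_{i\in I}e_i$, where $I$ will always denote an $n$-element subset of $\{1,\dots,N\}$. Put $\Lambda_0=\Lambda$ if $n=2$, and $\Lambda_0=\{\lambda:|\lambda|=0\}$ if $n\geq3$.

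A \emph{triple} consists of two bundles $V,W$ of rank $n$ on $\PP^1$ and a map $B:\pi_r^*V\to\pi_l^*W\otimes\cL$. Suppose that $B$ has rank $n-1$ at a point $u\in q^\ZZ u_i$, with right and left kernels spanned by $x_i$ and $y_i$. Put
\[
\xi_i=B(\eta/u)\,x_i,\qquad \zeta_i=y_i\,B(\eta/qu).
\]
We use two operations on triples.
\begin{itemize}
\item If $\xi_i\neq0$, the \emph{raising step} allows sections of $V$ a simple pole at $\pi_r(u)$ with residue along $x_i$, and sections of $W$ a simple pole at $\pi_l(\eta/u)$ with residue along $\xi_i$.
\item If $\zeta_i\neq0$, the \emph{lowering step} keeps only the sections of $W$ killed by $y_i$ at $\pi_l(u)$, and the sections of $V$ killed by $\zeta_i$ at $\pi_r(\eta/qu)$.
\end{itemize}
In both cases $B$ remains holomorphic. If $\det B\not\equiv0$, its zero at $u$ moves to $u/q$ in the first case and to $qu$ in the second.

Suppose that after raising to $V^+,W^+$ the map $B$ has rank $n-1$ at $u/q$. The new $y_i$ and $\zeta_i$ are then the projections to $W^+/W$ and $V^+/V$, so lowering undoes raising. The converse holds by transposition. Steps with different $i$ take place at different points, so they commute.

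Let $U=P\setminus Z_\infty$. The matrices $B_x$ form a family of triples over $P$, with $V^0=\cO^{\oplus n}$ and $W^0=\cO_P(1,\dots,1)^{\oplus n}$. Over $U$ every step is defined. We obtain families $(V^a,W^a,B)$ for $a\in\ZZ^N$, in which both bundles have degree $|a|$ and $\det B$ has simple zeros at the points $q^{-a_i}u_i$. If $|a|=ns$ and both bundles are balanced, then $B$ is again a matrix, with entries in $\Theta_d(q^{-s}L)$.

Two combinations of steps have a simple matrix form $\tilde B=SBR^{-1}$. For $a=e_I$, let $X$ and $\Xi$ be the matrices with columns $x_i$ and $\xi_i$, $i\in I$. The new bundles are balanced exactly when $X$ and $\Xi$ are invertible. They then split along these columns, so we may take
\begin{equation}\label{stepI}
R(z)=X\diag\Big(\frac{r_{u_i}(z)}{r_{u_i}(z_*)}\Big)_{i\in I}X^{-1},\qquad S(z)=\Xi\,\diag\big(l_{u_i/q}(z)\big)_{i\in I}\,\Xi^{-1}.
\end{equation}
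For $a=e_i-e_j$, suppose that $\zeta_jx_i\neq0$ and $y_j\xi_i\neq0$. The new bundles are then trivial, with bases given by the columns of $R^{-1}$ and $S^{-1}$, where
\begin{equation}\label{stepij}
R=1+\Big(\frac{r_{u_i}}{r_{qu_j}}-1\Big)\frac{x_i\zeta_j}{\zeta_jx_i},\qquad S=1+\Big(\frac{l_{u_i/q}}{l_{u_j}}-1\Big)\frac{\xi_iy_j}{y_j\xi_i}.
\end{equation}
Neither formula requires $B$ to be invertible.

\begin{lem}\label{boundarystep}
Let $i\neq j$. Let $\mu=e_i-e_j$, or let $n=2$ and $\mu=\pm(e_i+e_j)$. For a general boundary matrix, the two steps making up $\mu$ are defined and give balanced bundles. They induce a birational map $\cB(L)\dashrightarrow\cB(q^{-|\mu|/n}L)$ that commutes with left and right multiplication by $\GL_n(\CC)$.
\end{lem}

\begin{proof}
Let $\mu=e_i-e_j$. By Lemma \ref{boundary}(2), the numbers $\zeta_jx_i$, $y_j\xi_i$, $\zeta_j\phi(qu_j)$ and $\psi(u_i/q)\xi_i$ are nonzero. Choose bases in which both projectors in \eqref{stepij} equal $\diag(1,0,\dots,0)$. Then $\adj\tilde B=\tilde\phi\tilde\psi$, where for $b>1$
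\[
\tilde\phi_1=\frac{\theta(\eta/u_iz)}{\theta(\eta/qu_jz)}\phi_1,\quad
\tilde\phi_b=\frac{\theta(z/qu_j)}{\theta(z/u_i)}\phi_b,\quad
\tilde\psi_1=\frac{\theta(\eta/qu_jz)}{\theta(\eta/u_iz)}\psi_1,\quad
\tilde\psi_b=\frac{\theta(qz/u_i)}{\theta(z/u_j)}\psi_b .
\]
These are holomorphic, because $\phi_1(\eta/qu_j)$, $\phi_b(u_i)$, $\psi_1(\eta/u_i)$ and $\psi_b(u_j)$ all vanish. The column $\tilde\phi$ could vanish only at $qu_j$ or $\eta/u_i$. The first is excluded by $\phi_1(qu_j)\neq0$. The second would make $\phi(\eta/u_i)$ proportional to $x_i$, contrary to $\xi_i\neq0$. The $\tilde\psi_b$ with $b>1$ are independent and vanish at $u_i/q$, where $\tilde\psi_1$ does not vanish. So the entries of $\tilde\psi$ are a basis of some $\Theta_n(t)$, and $\tilde B$ is a boundary matrix.

Let $n=2$ and $\mu=e_i+e_j$. By Lemma \ref{boundary}(2), the maps $\phi,\psi:E\to\PP^1$ of a general $B$ separate any given pair of points. So $X$ and $\Xi$ are invertible, and we may assume $X=\Xi=1$. Up to constant factors in the entries, \eqref{stepI} gives
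\[
\tilde\phi=\Big(\frac{\theta(\eta/u_iz)}{\theta(z/u_j)}\phi_1,\ \frac{\theta(\eta/u_jz)}{\theta(z/u_i)}\phi_2\Big)^{\mathsf T},\qquad
\tilde\psi=\Big(\frac{\theta(qz/u_j)}{\theta(\eta/u_iz)}\psi_1,\ \frac{\theta(qz/u_i)}{\theta(\eta/u_jz)}\psi_2\Big).
\]
Both are holomorphic, and by the separation property neither has a zero. Two elements of $\Theta_2(t)$ without a common zero are a basis, so $\tilde B$ is a boundary matrix.

In both cases the map $B\mapsto\tilde B$ is equivariant. The subspaces from which $R$ and $S$ are built are those that define the opposite steps for $\tilde B$, so the map is injective. By Lemma \ref{boundary}(1) it is birational. Its inverse is given by the opposite steps, which settles $\mu=-e_i-e_j$.
\end{proof}

We turn to the other divisors of $P$. Fix $a\in\ZZ^N$ and bundles $V,W$ of degree $|a|$. Put $\cH=\mathcal Hom(\pi_r^*V,\pi_l^*W\otimes\cL)$, and let $\cY\subset H^0(\cH)$ be the set of $B$ for which $\det B$ has divisor $\sum_i[q^{-a_i}u_i]$.

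\begin{lem}\label{smooth}
At each point of $\cY$, any $N-1$ of the equations $\det B(q^{-a_i}u_i)=0$ have independent differentials and define $\cY$ locally.
\end{lem}

\begin{proof}
Rename the zeros $u_i$. Any $N-1$ of them determine the last, which gives the second assertion. Normalize the kernel vectors so that $B^{-1}dz/z$ has residue $x_iy_i$ at $u_i$. The differential of the $i$th equation is a nonzero multiple of $\dot B\mapsto y_i\dot B(u_i)x_i$.

Suppose that rows $w_i$ satisfy $\sum_iw_i\dot B(u_i)x_i=0$ for all $\dot B\in H^0(\cH)$. By Serre duality there is a section $\Phi$ of $\cH^*(u_1+\dots+u_N)$ such that $\Phi\,dz/z$ has residues $x_iw_i$. Then $\Psi=B\Phi$ is a holomorphic endomorphism of $\pi_l^*W\otimes\cL$. Comparing residues in $\Phi=B^{-1}\Psi$ gives
\begin{equation}\label{Psi}
y_i\Psi(u_i)=w_i,\qquad 1\leq i\leq N .
\end{equation}

Now let $w_i=c_iy_i$. Then $\Phi B$ is holomorphic too, and each $c_i$ is a root of the characteristic polynomial of $\Psi$, which is constant on $E$. Suppose that two of the $c_i$ differ. Generalized eigenspaces of $\Phi B$ and $B\Phi$ then give direct summands of some rank $c$, with $0<c<n$, such that $B$ maps one to the other. The determinant of this block vanishes only at points $u_i$. By the Krull--Schmidt theorem this contradicts \eqref{generic}. So in any linear relation among the forms $y_i\dot B(u_i)x_i$ all coefficients are equal, and any $N-1$ of these forms are independent.
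\end{proof}

A triple with $a\in\Lambda$ and $B\in\cY$ is \emph{normal} if both bundles are balanced and any $n$ of the left kernels at the last $n+1$ zeros are independent. A \emph{frame} is a basis of the fibre of $V$ at $\pi_r(z_*)$. The steps do not change this fibre. By Theorem \ref{main}, isomorphism classes of framed normal triples correspond bijectively to the points of $U$, taken for the parameters $q^{-a_i}u_i$ and $q^{-|a|/n}L$. Framed normal triples have no nontrivial automorphisms.

\begin{lem}\label{jump}
Let $Z\subset U$ be closed, irreducible, $\GL_n$-stable and of codimension at most one. For every $a\in\ZZ^N$, the inequality $\varepsilon(V^a)+\varepsilon(W^a)\leq\codim Z$ holds at a general point of $Z$.
\end{lem}

\begin{proof}
This is clear for $a=0$. Assume it for a neighbour $a\pm e_i$ of $a$. For that neighbour, the degree of a line bundle summand of the first bundle exceeds that of a summand of the second by at most one. A step moves all these degrees in the same direction, each by at most one. So for the bundles $V=V^a$ and $W=W^a$ at a general point of $Z$, the excess is at most two. Hence $\cH$ is a sum of line bundles of degree at least $d-4\geq0$, and none is trivial by \eqref{generic}. Thus $H^1(\cH)=0$ and $h^0(\cH)=n^2d$. By Lemma \ref{smooth},
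\[
\dim\cY=n^2d-N+1=\dim P+n^2 .
\]

Shrink $Z$ so that the splitting types are constant. Let $\tilde Z$ be the variety of points $x\in Z$ together with isomorphisms $V^a_x\cong V$ and $W^a_x\cong W$. It maps to $\cY$. A point of the image determines the triple of $x$ up to isomorphism, since the steps can be undone. The fibre over this point is the set of frames of that triple, which has dimension $n^2$. Therefore the image of $\tilde Z$ has dimension
\begin{equation}\label{count}
\dim Z+n^2+\varepsilon(V)+\varepsilon(W).
\end{equation}
This cannot exceed $\dim\cY$.
\end{proof}

For $\lambda\in\Lambda$, let $T^\lambda(x)\in P$ be the point corresponding to the framed triple $(V^\lambda_x,W^\lambda_x,B)$, whenever this triple is normal.

\begin{thm}\label{action}
Each $T^\lambda$ is a birational map of $P$, and $T^{\lambda+\mu}=T^\lambda\circ T^\mu$, where $T^\lambda$ is taken at the parameters $q^{-\mu_i}u_i$ and $q^{-|\mu|/n}L$. The generator $\tilde x=T^{e_I}(x)$ is given by
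\begin{equation}\label{evolution}
\tilde x_k=\begin{cases}R(u_k)\,x_k,&k\notin I,\\ R(u_k/q)\,B_x(u_k/q)^{-1}B_x(\eta/u_k)\,x_k,&k\in I,\end{cases}
\end{equation}
with $R$ as in \eqref{stepI}. The matrices $A$ and $\tilde A$ built from $B_x$ and $B_{\tilde x}$ satisfy \eqref{compat}.
\end{thm}

\begin{proof}
Normality is an open condition on $x$. If it holds somewhere, then $T^\lambda$ is an injective morphism on a dense open set, hence is birational. Since the steps commute and are invertible, the $\lambda$ for which this happens at all generic parameters form a group, on which the composition law holds. So it is enough to treat a set of generators of $\Lambda$.

For $\lambda=e_i-e_j$, formula \eqref{stepij} is regular near a general point of $Z_\infty$, where it gives a general boundary matrix. By Lemma \ref{boundary}(3) the condition on the left kernels holds there. It therefore holds for general $x\in P$.

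It remains to take $\lambda=e_I$ with $I=\{M+2,\dots,N\}$. By Lemma \ref{jump} with $Z=U$, both bundles are balanced for general $x$. The left kernels of $\tilde B$ at $v_1/q,\dots,v_n/q$ are spanned by the rows of $\Xi^{-1}$. The one at $v_0$ is spanned by $\ell_0S(v_0)^{-1}$, whose coordinates in that basis are nonzero multiples of the numbers $\ell_0\xi_i$. By Lemma \ref{boundary} these are nonzero at a general point of $Z_\infty$, and so at a general point of $P$.

Finally let $I$ be arbitrary. As $R(z_*)=1$, the $\tilde x_k$ are the kernels of $\tilde B=SB_xR^{-1}$. For $k\in I$ the kernel of $S(u_k/q)$ is spanned by $\xi_k$, and \eqref{evolution} follows. By Theorem \ref{main}, $\tilde B$ and $B_{\tilde x}$ differ by a constant left factor, which does not affect $\tilde A$.
\end{proof}

\begin{defn}
The \emph{elliptic Garnier system of rank $n$} is the family of maps $T^\lambda$, $\lambda\in\Lambda$.
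\end{defn}

These maps commute with the constant gauge group $\mathrm{PGL}_n$. The quotient of $P$ by this group has dimension $(n-1)(N-2n-2)$.

\section{Degrees and tau functions}\label{tau}

We first extend our families over the general point of $Z_\infty$. Only finitely many $a$ are considered at a time.

\begin{lem}\label{extend}
The families $(V^a,W^a,B)$ extend to an open set $P^\circ\supset U$ whose complement has codimension at least two, with the following properties. The bundles $V^a,W^a$ equal $V^0,W^0$ away from finitely many points of $\PP^1$. The map $B$ has rank $n-1$ at each $q^{-a_i}u_i$. Neighbouring triples are related by raising and lowering steps.

If $\lambda\in\Lambda_0$, then at a general point of $Z_\infty$ the bundle $V^\lambda$ is balanced, and $T^\lambda$ is a local isomorphism carrying $Z_\infty$ to the hypersurface $Z_\infty$ of the shifted parameters.
\end{lem}

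\begin{proof}
A step can be made in a family wherever $B(u)$ has rank $n-1$ and $\xi_i$, or $\zeta_i$, is nonzero. The vectors of Lemma \ref{boundarystep} generate $\Lambda_0$. By Lemma \ref{boundary}(3) and repeated use of Lemma \ref{boundarystep}, the triple for $\lambda\in\Lambda_0$ extends over a general point of $Z_\infty$, where it is a general boundary matrix.

An extension that equals $V^0,W^0$ away from finitely many points of $\PP^1$ is prescribed outside a subset of codimension two in $\PP^1\times P^\circ$. It is thus unique, and does not depend on the order of the steps. Near the orbits of $u_i$ and $\eta/u_i$, the triple for $a$ depends only on $a_i$. For arbitrary $a$ we may therefore use there the extension already made for $a_i(e_i-e_j)$, with any $j\neq i$.

For $\lambda\in\Lambda_0$, the map $T^\lambda$ is regular at a general point of $Z_\infty$. By Lemma \ref{boundary}(3) and $\GL_n$-equivariance, it sends $Z_\infty$ dominantly to the new hypersurface. A birational map of smooth varieties is a local isomorphism at the general point of any divisor that it does not contract.
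\end{proof}

The group $\operatorname{Pic}P^\circ$ is free on the hyperplane classes $h_1,\dots,h_M$, and sections of line bundles on $P^\circ$ are multihomogeneous polynomials. Put $h=\sum_kh_k$. Let $K_i^a$ and $Q_i^a$ be the kernel and cokernel of $B$ at $q^{-a_i}u_i$, regarded as line bundles on $P^\circ$.

The restriction of a line bundle on $\PP^1\times P^\circ$ to $\{t\}\times P^\circ$ does not depend on $t$. For $\det V^a$ and $\det W^a$ these restrictions are therefore $0$ and $nh$, so $Q_i^a-K_i^a=nh$. On the other hand, the raising step gives
\[
V^{a+e_i}/V^a\cong K_i^a\cong W^{a+e_i}/W^a\cong Q_i^{a+e_i}.
\]
Hence $K_i^{a+e_i}=K_i^a-nh$. By $(A_2)$ and $(A_3)$, we have $K_i^0=-h_i$ for $i\leq M$ and $Q_i^0=h$ for $i>M$. Comparing with \eqref{D}, we obtain
\begin{equation}\label{K}
-K_i^a=\sum_{k=1}^M\big(D_k(a+e_i)-D_k(a)\big)h_k .
\end{equation}

Choose a coordinate $t$ on $\PP^1$ with $\pi_r(z_*)=\infty$. Choose a polynomial $f(t)$ of large degree such that $fV^0\subset V^a\subset f^{-1}V^0$ over the affine line. Put $\mathsf H=f^{-1}\CC[t]^n/f\,\CC[t]^n$, and let $\mathsf H_s\subset\mathsf H$ be the subspace given by the vectors that are $O(t^{-1-s})$ at infinity. The quotient $\mathsf V^a=V^a/fV^0$ is a subbundle of the trivial bundle $\mathsf H$ on $P^\circ$, of rank $n\deg f+|a|$. Since $\mathsf V^{a+e_i}/\mathsf V^a=K_i^a$, equation \eqref{K} gives
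\begin{equation}\label{detV}
-\det\mathsf V^a=\sum_kD_k(a)h_k .
\end{equation}

Consider the map $\partial:\mathsf V^a\to\mathsf H/\mathsf H_s$, whose target has dimension $n\deg f+ns$. It computes $H^0$ and $H^1$ of $V^a(-1-s)$, also after any base change. We use it in two cases.
\begin{itemize}
\item If $|a|=ns$, the \emph{tau function} is $\tau_a=\det\partial$. It vanishes exactly where $V^a$ is not balanced.
\item If $|a|=ns+1$, the maximal minors of $\partial$ give a vector in $\ker\partial\subset\mathsf H_s$. Let $\omega_a$ be its coefficient of $t^{-1-s}$. Where $V^a$ is balanced we have $V^a(-1-s)\cong\cO\oplus\cO(-1)^{\oplus(n-1)}$, so $\omega_a\neq0$ there.
\end{itemize}
By \eqref{detV}, $\tau_a$ and the $n$ entries of $\omega_a$ are polynomials of degree $D_k(a)$ in $x_k$. By Lemma \ref{jump}, neither $\tau_a$ nor $\omega_a$ is identically zero. Over a local ring, any two such presentations of the cohomology differ by trivial summands. So the orders of vanishing of $\tau_a$ and $\omega_a$ depend only on the family of bundles $V^a$.

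\begin{thm}\label{degree}
For $\lambda\in\Lambda$ we have $T^\lambda(x)=(\omega_{\lambda+e_1},\dots,\omega_{\lambda+e_M})$, and
\begin{equation}\label{minors}
\det(\omega_{\lambda+e_i})_{i\in I}=c_{\lambda,I}\,\tau_\lambda^{\,n-1}\,\tau_{\lambda+e_I},\qquad c_{\lambda,I}\in\CC^* .
\end{equation}
The greatest common divisor of the entries of $\omega_{\lambda+e_i}$ is a power of $\Delta$, and it is $1$ if $\lambda\in\Lambda_0$. Thus for $\lambda\in\Lambda_0$ the $i$th component of $T^\lambda$ has degree exactly $D_k(\lambda+e_i)$ in $x_k$.
\end{thm}

\begin{proof}
Let $|\lambda|=ns$, and work locally where $\tau_\lambda\neq0$. A generator of $K_i^\lambda$ lifts uniquely to $g_i\in\mathsf V^{\lambda+e_i}\cap\mathsf H_s$. Let $\hat x_i$ be the coefficient of $t^{-1-s}$ in $g_i$, and let $t_i=\pi_r(q^{-\lambda_i}u_i)$. Then $(t-t_i)g_i$ is a global section of the trivial bundle $V^\lambda(-s)$. Its value at $t_i$ spans $K_i^\lambda$, and its value at infinity is $\hat x_i$. So for $i\leq M$ the vector $\hat x_i$ represents the $i$th component of $T^\lambda(x)$.

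Extend a basis of $\mathsf V^\lambda$ by the $g_i$. The maps $\partial$ for $\lambda+e_i$ and $\lambda+e_I$ become block triangular, and we find
\[
\omega_{\lambda+e_i}=\pm\tau_\lambda\,\hat x_i,\qquad \tau_{\lambda+e_I}=\pm\tau_\lambda\det(\hat x_i)_{i\in I}.
\]
This proves both formulas.

An irreducible common factor other than $\Delta$ would define a divisor $Z\subset U$ on which $V^{\lambda+e_i}$ is not balanced. Such a $Z$ is a component of a proper closed $\GL_n$-stable set, so it is $\GL_n$-stable. Lemma \ref{jump} gives $\varepsilon(V^{\lambda+e_i})=1$ at its general point. This is impossible, because $n$ does not divide $|\lambda|+1$.

If $\lambda\in\Lambda_0$, then $V^\lambda$ is balanced at a general point of $Z_\infty$ by Lemma \ref{extend}. Then $V^{\lambda+e_i}$ is balanced there too, so $\Delta$ is not a common factor.
\end{proof}

\begin{cor}\label{growth}
Let $\lambda\in\Lambda$, and let $d_{ik}(\nu)$ be the degree in $x_k$ of the $i$th component of $T^{\nu\lambda}$, after cancellation. As $\nu\to\infty$,
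\[
\frac n2\Big(\sum_j\lambda_j^2-\frac{|\lambda|^2}{N}\Big)\nu^2-O(\nu)\ \leq\ d_{ik}(\nu)\ \leq\ \frac n2\Big(\sum_j\lambda_j^2\Big)\nu^2+O(\nu).
\]
In particular the growth is exactly quadratic whenever $\lambda$ is not a multiple of $(1,\dots,1)$.
\end{cor}

\begin{proof}
Let $a=\nu\lambda+e_i$, and let $c$ be the order of $\omega_a$ along $Z_\infty$. Then $d_{ik}(\nu)=D_k(a)-nc$, which gives the upper bound.

Choose $\mu$ with $|\mu|=0$ such that the entries of $a-\mu$ differ by at most one. By Lemma \ref{extend} and the uniqueness of the extensions, near a general point of $Z_\infty$ the family $V^a$ is the pullback of $V^{a-\mu}$ under the local isomorphism $T^\mu$. So $c$ is also the order of $\omega_{a-\mu}$ along $Z_\infty$ for the shifted parameters. Hence $nc\leq D_k(a-\mu)=n|\lambda|^2\nu^2/(2N)+O(\nu)$.
\end{proof}

\begin{thm}\label{irreducible}
For every nonzero $\lambda\in\Lambda_0$, the polynomial $\tau_\lambda$ is irreducible and prime to $\Delta$.
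\end{thm}

\begin{proof}
For a nonzero integer $c$, both $c+n\binom c2$ and $(n-1)c+n\binom c2$ are positive. So some $D_k(\lambda)$ is positive, and $\tau_\lambda$ is not constant. It is prime to $\Delta$ by Lemma \ref{extend}.

Let $|\lambda|=ns$, and let $Z$ be a component of $\{\tau_\lambda=0\}\cap U$. By Lemma \ref{jump}, at a general point of $Z$ the bundle $V=V^\lambda$ has the form \eqref{jumptype}, and $W=W^\lambda$ is $\cO(s)^{\oplus n}$. Write $V=V'\oplus\cO(s-1)$, and rename the zeros $u_i$. We show first that the variety $\cY$ of this pair is irreducible.

We claim that for each $i$ the map $\cY\to\PP^{n-1}$, $B\mapsto\ker B(u_i)$, is a submersion. A nonzero covector at $x_i$ has the form $wB(u_i)$ with $w\notin\CC y_i$, and its pullback is $\dot B\mapsto-w\dot B(u_i)x_i$. Suppose that this vanishes on the tangent space of $\cY$. By Lemma \ref{smooth} we get a relation $\sum_kw_k\dot B(u_k)x_k=0$ in which $w_k\in\CC y_k$ for $k\neq i$, and $w_i\notin\CC y_i$. Since $W=\cO(s)^{\oplus n}$, the endomorphism $\Psi$ in \eqref{Psi} is a constant matrix. It is not scalar, and each $y_k$ with $k\neq i$ is a left eigenvector.

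There is then an idempotent $\Pi$ of rank $c$, with $0<c<n$, that has all these $y_k$ as left eigenvectors. Indeed, if $\Psi$ has two distinct eigenvalues we take a spectral projector. Otherwise the $y_k$ span a proper subspace, and we take a projector onto it. The idempotent $\Pi$ preserves the sheaf $\mathcal G$ of sections of $\pi_l^*W\otimes\cL$ that are killed by $y_k$ at $u_k$ for all $k\neq i$. So $\mathcal G$ has a direct summand with determinant $(\pi_l^*\cO(s)\otimes\cL)^{\otimes c}(-D)$, where $D$ is a sum of points $u_k$.

On the other hand, $B$ identifies $\mathcal G$ with the sheaf of sections of $\pi_r^*V$ that may have a simple pole at $u_i$ along $x_i$. Any line in a fibre of $V$ lies in a line bundle summand of some splitting of $V$. So $\mathcal G$ is a sum of line bundles $\pi_r^*\cO(\alpha)$, one of them twisted by $u_i$. By the Krull--Schmidt theorem this contradicts \eqref{generic}, which proves the claim.

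By the claim, the open set $\cY^\circ\subset\cY$ on which no $x_i$ lies in $V'$ is dense. Write $B=(B',b)$ according to the splitting of $V$. Then $\cY^\circ$ is the locus where $B'$ is injective on every fibre. For any such $B'$, the map $b\mapsto\det(B',b)$ is a surjection of bundles with kernel $\pi_r^*(V'(1-s))$. This kernel is a sum of line bundles of positive degree, so the map is surjective on global sections. Thus $\cY^\circ$ is an open subset of a vector bundle over an open subset of the vector space of all $B'$. Hence $\cY$ is irreducible.

By \eqref{count}, the image of $\tilde Z$ is dense in $\cY$. If $\{\tau_\lambda=0\}$ had two components, we could shrink them to disjoint $\GL_n$-stable sets, and their images in $\cY$ would still meet. This would give two isomorphic triples, hence two points in one $\GL_n$-orbit, which is absurd. So there is only one component.

It remains to show that $\tau_\lambda$ vanishes simply on $Z$. Let $V_\sigma$ be the sum of $\cO(s)^{\oplus(n-2)}$ and the extension of $\cO(s+1)$ by $\cO(s-1)$ with class $\sigma\in H^1(\cO(-2))=\CC$. The cohomology of $V_\sigma(-1-s)$ is computed by the $1\times1$ matrix $(\sigma)$. Take $B\in\cY$ coming from a general $x\in Z$. Since $H^1(\cH)=0$, Lemma \ref{smooth} and the implicit function theorem extend $B$ to a holomorphic family of triples $(V_\sigma,W,B_\sigma)$ with the same zeros. Undo the steps and extend the frame. For small $\sigma$ we obtain framed normal triples, that is, an arc $x(\sigma)$ in $U$ through $x$ along which $V^\lambda$ is the family $V_\sigma$. Hence $\tau_\lambda(x(\sigma))$ has a simple zero at $\sigma=0$.
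\end{proof}

\section{The case $n=2$ and the elliptic Garnier system}\label{ranktwo}

For $n=2$ we have $N=2m+6$ and $M=2m+3$. Up to the numbering of the points and the sign of one row, $(A_1)$--$(A_3)$ are the conditions of \cite{OR}. There the determinant is shown to be nonzero for general kernels, and its constant factor is left undetermined. Theorem \ref{main} shows that this factor is irreducible. It vanishes precisely on the closure of the set of $(\phi(u_1),\dots,\phi(u_{2m+3}))$, where $\phi$ is an elliptic function of degree $m+1$.

Here $\Lambda_0=\Lambda$ is the root lattice $D_{2m+6}$, so Theorems \ref{degree} and \ref{irreducible} apply to the whole lattice. By \eqref{minors}, the cross-ratio of the components $i,j,k,l$ of $T^\lambda(x)$ is a constant multiple of
\[
\frac{\tau_{\lambda+e_i+e_k}\,\tau_{\lambda+e_j+e_l}}{\tau_{\lambda+e_i+e_l}\,\tau_{\lambda+e_j+e_k}}.
\]
Each factor is irreducible, apart from the constant $\tau_0$. So this is a complete factorization of the gauge invariant variables after any number of steps.

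The involution $E_{i,j}$ of \cite{OR} modifies $W$ as in the lowering steps at $u_i$ and $u_j$, and $F_{i,j}$ then makes the matching modification of $V$. Their translation $T_{i,j}=F_{i,j}\circ E_{i,j}$ is thus $T^{-e_i-e_j}$, with $z_*$ equal to their normalization point $v$. Suppose that $i,j\leq M$, and let $\chi_k$ be $1$ for $k\in\{i,j\}$ and $0$ otherwise. For every $m\geq1$ and every $\nu\in\ZZ$, Theorem \ref{degree} shows that the $k$th component of $T_{i,j}^{\,\nu}$ has degree exactly
\[
2\nu^2+(2-2\chi_k-\chi_l)\,\nu+\delta_{kl}
\]
in $x_l$. For $m=1$ the system is the elliptic Painlev\'e equation \cite{OR}, whose quadratic growth is known from \cite{T1}.

\section{Discussion}

For $n\geq3$ and $|\lambda|\neq0$ we have not determined the power of $\Delta$ in Theorem \ref{degree}. It can be nontrivial. On $Z_\infty$ each raising step adds one to the degree of the line subbundle $\ker B\subset\pi_r^*V$, while the slope of $\pi_r^*V$ grows only by $2/n$. So $V^a$ eventually ceases to be balanced there. We have also not treated the deformations at nongeneric parameters, or transformations that change $\eta$, such as the map $\iota$ of \cite{OR}.

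\begin{thebibliography}{99}

\bibitem{AB} D.~Arinkin and A.~Borodin. $\tau$-function of discrete isomonodromy transformations and probability. \emph{Compos. Math.}, 145:747--772, 2009.

\bibitem{A1} M.~F. Atiyah. On the Krull--Schmidt theorem with application to sheaves. \emph{Bull. Soc. Math. France}, 84:307--317, 1956.

\bibitem{A2} M.~F. Atiyah. Vector bundles over an elliptic curve. \emph{Proc. London Math. Soc. (3)}, 7:414--452, 1957.

\bibitem{BV} M.~P. Bellon and C.-M. Viallet. Algebraic entropy. \emph{Comm. Math. Phys.}, 204:425--437, 1999.

\bibitem{Borodin} A.~Borodin. Isomonodromy transformations of linear systems of difference equations. \emph{Ann. of Math. (2)}, 160:1141--1182, 2004.

\bibitem{CT} A.~S. Carstea and T.~Takenawa. Space of initial conditions and geometry of two 4-dimensional discrete Painlev\'e equations. arXiv:1810.01664.

\bibitem{KMNOY} K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta and Y.~Yamada. Point configurations, Cremona transformations and the elliptic difference Painlev\'e equation. \emph{S\'emin. Congr.}, 14:169--198, 2006.

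\bibitem{ND} F.~Nijhoff and N.~Delice. On elliptic Lax pairs and isomonodromic deformation systems for elliptic lattice equations. \emph{Adv. Stud. Pure Math.}, 76:487--525, 2018.

\bibitem{OkR} A.~Okounkov and E.~M. Rains. Noncommutative geometry and Painlev\'e equations. arXiv:1404.5938.

\bibitem{OR} C.~M. Ormerod and E.~M. Rains. An elliptic Garnier system. arXiv:1607.07831.

\bibitem{R1} E.~M. Rains. Generalized Hitchin systems on rational surfaces. arXiv:1307.4033.

\bibitem{R2} E.~M. Rains. The noncommutative geometry of elliptic difference equations. arXiv:1607.08876.

\bibitem{R3} E.~M. Rains. The (noncommutative) geometry of difference equations. arXiv:2504.16187.

\bibitem{Sakai} H.~Sakai. Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations. \emph{Comm. Math. Phys.}, 220:165--229, 2001.

\bibitem{T1} T.~Takenawa. Algebraic entropy and the space of initial values for discrete dynamical systems. arXiv:nlin/0103011.

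\bibitem{T2} T.~Takenawa. Space of initial conditions for the four-dimensional Garnier system revisited. \emph{RIMS K\^oky\^uroku Bessatsu}, B96:117--130, 2024.

\bibitem{Tu} L.~W. Tu. Semistable bundles over an elliptic curve. \emph{Adv. Math.}, 98:1--26, 1993.

\bibitem{Yamada} Y.~Yamada. An elliptic Garnier system from interpolation. \emph{SIGMA}, 13:069, 2017.

\end{thebibliography}
\end{document}
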